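\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\NO}{\mathtt{no}}
\newcommand{\MAYBE}{\mathtt{maybe}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Minimal Compression Rates\\ for Two-Sided Gaussian Similarity Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sequences are compressed separately, and a decoder that sees only their signatures tries to rule out that they are similar. False negatives are forbidden, and false positives must be rare. The limits of this task are known when only one sequence is compressed. The case where both are compressed was posed as an open problem by Ingber and Weissman.

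We solve it at high rates for Gaussian sequences and quadratic distance. For unit variances and rates $R_1,R_2$, the supremum of achievable similarity thresholds is exactly
\[
2\,(1-2^{-R_1})(1-2^{-R_2})(1-2^{-R_1-R_2}).
\]
This holds when both rates are at least $12$ bits, and also for every positive value of one rate once the other is large enough. In the optimal scheme each encoder consults the codebook of the other, which strictly improves on covering followed by the triangle inequality. The converse is a coupling theorem for two partitions of Gaussian space, valid at every blocklength. Some restriction on the rates is necessary, and the low-rate case remains open.
\end{abstract}

\section{Introduction}

A similarity search can be screened by storing a short signature of each sequence $\bx$ in a database. Given a query $\by$, the system answers $\NO$ if the signature proves that $\bx$ is far from $\by$, and $\MAYBE$ otherwise. One asks how short the signatures can be if $\MAYBE$ is to be rare for an unrelated query.

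When the decoder has $\by$ itself, the answer is known. Ingber and Weissman \cite{IW}, building on Ahlswede, Yang and Zhang \cite{AYZ}, found it for finite alphabets. Ingber, Courtade and Weissman \cite{ICW} found it for Gaussian sequences: with unit variances, rate $R$ supports squared-distance thresholds up to $2(1-2^{-R})$.

Often the query is compressed as well. It may arrive over a limited link, or it may itself be an entry of a compressed database. This is the first open problem listed in \cite{IW}, where the converse is singled out as the obstacle. With one signature, the converse is an isoperimetric statement about a single quantization cell. With two, it concerns the distance between typical cells of two partitions. These can be designed together, and an isoperimetric inequality for either one does not say where the cells of the other lie.

This paper makes the following contributions.
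\begin{enumerate}
\item We give a scheme that attains the threshold in the abstract, at all rates and for all zero-mean sources of unit variance. Each encoder certifies, at no cost in rate, that its quantization error is not too closely aligned with any codeword of the other encoder.
\item We prove that this scheme is optimal for Gaussian sources whenever the sum of the rates is large enough. The equality is exact at finite rates. Its range includes every positive database rate, and the required query rate has the right order of growth as the database rate tends to zero.
\item We deduce that using a common rate for both sequences costs at most one bit per coordinate more than compressing only one, and that the constant one is sharp.
\end{enumerate}

Sec.~\ref{sec:lit} reviews earlier work, Sec.~\ref{sec:setting} defines the problem, and Sec.~\ref{sec:main} states the results. They are proved in Sec.~\ref{sec:proof} from four lemmas, whose proofs are in the appendices. Sec.~\ref{sec:end} lists what remains open.

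\section{Related Literature}\label{sec:lit}

\subsection{Directly related work}
The Gaussian theory of \cite{ICW} has been extended to finite blocklengths \cite{Steiner} and to sources with memory \cite{WWF}, with the query left uncompressed. We know of no earlier converse for the two-sided problem beyond the one obtained by revealing one sequence to the decoder.

\subsection{Other work in information theory}
Our problem is a relative of distributed hypothesis testing with independence as the null hypothesis. Wu and Watanabe \cite{WuWatanabe} solved that problem with one compressed terminal. For two compressed terminals, see Han's achievability bound \cite{Han} and the comparison with linear codes in \cite{GCT}. Westover and O'Sullivan \cite{WO} gave inner and outer bounds for pattern recognition with two compressed inputs.

Ordentlich and Polyanskiy \cite{OP} found the optimal mean squared error for estimating a Gaussian inner product from two quantized vectors. Their criterion averages over the two cells, whereas ours depends on the closest pair of points. As in their problem, it helps at low rates to discard coordinates. A result in the same spirit as ours, exact throughout a high-rate region, was recently obtained for two-terminal lossy source coding \cite{LowD}.

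\subsection{Transport inequalities and measure decompositions}
The use of couplings in place of isoperimetry goes back to Marton \cite{Marton}. We build ours from the F\"ollmer drift \cite{Follmer,Lehec} and Fathi's symmetrized Talagrand inequality \cite{Fathi}. The drift was used to study near-equality in Gaussian inequalities in \cite{ELS,Mikulincer}. Eldan, Lehec and Shenfeld \cite{ELS} identified Gaussian mixtures as an obstruction to stability and asked for a decomposition into mixtures. Lemma~\ref{lem:refine} is a statement of that kind, in the form needed here; see also \cite{Austin,Eldan}. Its proof uses the classical passage from a strong data processing inequality to a variance inequality \cite{AG}. Lemma~\ref{lem:align} is a minoration of Sudakov type; such bounds were used for a different converse by Liu \cite{Liu}.

\section{Problem Formulation}\label{sec:setting}

\subsection{Notation}
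We write $|\cdot|$ for the Euclidean norm, $\log$ for the binary logarithm and $\ln$ for the natural one. For $\bx,\by\in\Reals^n$ let $d(\bx,\by)=|\bx-\by|^2/n$. The source $\bX$ and the query $\bY$ are independent. Each has i.i.d.\ zero-mean coordinates, with finite positive variances $\sigma_X^2$ and $\sigma_Y^2$ respectively.

\subsection{Two-Sided Identification Systems}
A system of rates $(R_1,R_2)$ has two measurable signature maps $T_i:\Reals^n\to\{1,\dots,\lfloor 2^{nR_i}\rfloor\}$ and a decision function $g$ of the two signatures, with values in $\{\NO,\MAYBE\}$. It is $D$-\emph{admissible} if, for all $\bx,\by$,
\begin{equation}
d(\bx,\by)\le D\quad\Longrightarrow\quad g(T_1(\bx),T_2(\by))=\MAYBE .
\end{equation}

\begin{defn}
A threshold $D$ is \emph{achievable} at rates $(R_1,R_2)$ if there are $D$-admissible systems of these rates with $\Pr\{g(T_1(\bX),T_2(\bY))=\MAYBE\}\to0$ as $n\to\infty$. The supremum of achievable thresholds is $D_\ID(R_1,R_2)$.
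\end{defn}

\section{Main Results}\label{sec:main}

\subsection{The Two-Sided Identification Threshold}
For $R_1,R_2>0$ put
\[
s_i=2^{-R_i},\qquad c_i=\sqrt{1-s_i^2},\qquad \gamma=\min\{c_1^2,c_2^2\},\qquad K=s_1c_2^2+s_2c_1^2+s_1^2s_2^2 .
\]
Expanding the products shows that
\begin{equation}\label{eq:K}
2(1-K)=c_1^2(1-s_2)^2+c_2^2(1-s_1)^2=2(1-s_1)(1-s_2)(1-s_1s_2).
\end{equation}
Define
\begin{equation}
D_*(R_1,R_2)=(\sigma_X-\sigma_Y)^2+2\sigma_X\sigma_Y(1-K).
\end{equation}
We call $(R_1,R_2)$ a \emph{high-rate pair} if at least one of the following holds, where $C$ is an absolute constant fixed in the proof:
\begin{align}
\min\{R_1,R_2\}&\ge12, \tag{H1}\\
R_1+R_2&\ge C\log(2/\gamma). \tag{H2}
\end{align}

\begin{theorem}[The Two-Sided Identification Theorem]\label{thm:main}
For all sources as above and all $R_1,R_2>0$, we have $D_\ID(R_1,R_2)\ge D_*(R_1,R_2)$. For Gaussian sources and every high-rate pair,
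\begin{equation}
D_\ID(R_1,R_2)=D_*(R_1,R_2).
\end{equation}
In that case every $D$-admissible system with $D>0$, of any blocklength, satisfies $\Pr\{\MAYBE\}\ge1-D_*/D$.
\end{theorem}

Remarks (stated for unit variances):
\begin{itemize}
\item For any $R_1>0$, condition (H2) holds for all large $R_2$. Letting $R_2\to\infty$ gives the threshold of \cite{ICW}.
\item The natural extension of the one-sided scheme covers each sphere by caps of angle $\arcsin s_i$ and applies the triangle inequality for angles. Typical cap centers are orthogonal. The resulting threshold is $(c_1-s_2)^2+(c_2-s_1)^2$ if $s_1^2+s_2^2<1$, and zero otherwise. By \eqref{eq:K}, this is strictly below $D_*$ at all finite rates.
\item The formula cannot hold at all rates. Describing only half of the coordinates achieves
\[
\tfrac12D_*(2R_1,2R_2)=\tfrac12(1+s_1)(1+s_2)(1+s_1s_2)\,D_*(R_1,R_2).
\]
If $R_1\le R_2\le\log(1/\gamma)$, then $s_2\ge1-s_1$, and this exceeds $D_*(R_1,R_2)$. Thus the logarithmic growth in (H2) is necessary. Neither $C$, which our proof makes large, nor the number $12$ is claimed to be optimal.
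\item The converse uses only the entropies of the signatures, so it also applies to variable-length prefix codes.
\end{itemize}

\subsection{A Coupling Theorem}
The converse follows from a statement that involves no decision rule.

\begin{theorem}\label{thm:coupling}
Let $(R_1,R_2)$ be a high-rate pair. For $i=1,2$, let $X_i$ be standard Gaussian in $\Reals^n$, and let $T_i$ be jointly distributed with $X_i$, with $I(X_i;T_i)\le nR_i$ bits. For every $\zeta>0$, the pairs $(X_1,T_1)$ and $(X_2,T_2)$ can be coupled so that $T_1$ and $T_2$ are independent and
\[
\tfrac1n\EE[X_1\cdot X_2]\ge K-\zeta .
\]
\end{theorem}

\subsection{Special Case: Equal Rates}
For unit-variance Gaussian sources and $0<D<2$, let $R^{\rm sym}_\ID(D)$ be the infimum of $R$ such that $D$ is achievable at $(R,R)$. The one-sided rate is $R_\ID(D)=\log\frac2{2-D}$ \cite{ICW}.

\begin{cor}
For all $0<D<2$, we have $R_\ID(D)\le R^{\rm sym}_\ID(D)\le R_\ID(D)+1$. For $D>D_*(12,12)$, the rate $R^{\rm sym}_\ID(D)$ is the solution $R$ of $D=2(1-2^{-R})^2(1-2^{-2R})$. In particular, $R^{\rm sym}_\ID(D)-R_\ID(D)\to1$ as $D\to2$.
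\end{cor}
\begin{IEEEproof}
A decoder that has $\by$ can compute its signature, which gives the first inequality. The rest follows from Theorem~\ref{thm:main}, monotonicity in $R$, and $D_*(R,R)=2-4s+4s^3-2s^4>2-4s$, where $s=2^{-R}$.
\end{IEEEproof}

\section{Proof of the Two-Sided Identification Theorem}\label{sec:proof}

\subsection{Proof roadmap}
The direct part is a short random coding argument. To see where the converse comes from, suppose that the cells are ideal: given $T_i$, the vector $X_i$ is Gaussian with mean $m_i$ and covariance $s_i^2I$.

Draw $T_1,T_2$ independently, and draw a sample $Y_i$ from each cell. Then $Y_2$ is standard Gaussian and independent of $T_1$, so $m_1+s_1Y_2$ is a valid sample from the first cell. Likewise $m_2+s_2Y_1$ is a valid sample from the second. Given both signatures, these two samples have means $m_1+s_1m_2$ and $m_2+s_2m_1$. Their fluctuations both have variance $s_1^2s_2^2$, and can be recoupled to be equal. The normalized inner product is then $K$.

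A general cell departs from the ideal by a nonlinear term (Lemma~\ref{lem:rep}). In the coupling, this term causes a loss controlled by a parameter $\delta$, but also a gain $\theta$ (Lemma~\ref{lem:cross}). If $\delta=O(s\theta)$, the gain covers the loss at high rates. That bound fails for cells made of a few distant pieces, so we split such cells (Lemma~\ref{lem:refine}).

Splitting adds information to the signature, and this has a cost. Either a coarse, inexpensive version of the split suffices, or the pieces are spread so widely that the cost can be recovered by choosing a piece in the direction of the other cell (Lemma~\ref{lem:align}).

\subsection{Additional Notation and Standard Facts}
For random vectors in $\Reals^n$ we write $\ip AB=\EE[A\cdot B]/n$ and $\|A\|^2=\ip AA$. The symbol $\II$ denotes mutual information in nats, divided by $n$.

Let $X$ be standard Gaussian in $\Reals^n$. A \emph{description} of $X$ is a random variable $U$ in a standard Borel space, jointly distributed with $X$, with $\II(X;U)<\infty$. A description $U'$ \emph{refines} $U$ if $U$ is a function of $U'$.

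We use the Gaussian Poincar\'e inequality \cite{BGL} and the following facts.

\emph{(F1) The F\"ollmer drift} \cite{Follmer,Lehec,ELS}. Let $B$ be a Brownian motion on $[0,1]$ with $B_1=X$, whose bridge $B_t-tX$ is independent of $(X,U)$. Let $\mathcal F_t$ be generated by $U$ and $(B_z)_{z\le t}$, and put
\[
v_t=\frac{\EE[X|\mathcal F_t]-B_t}{1-t},\qquad W_t=B_t-\int_0^tv_z\,dz .
\]
Then $W$ is an $\mathcal F$-Brownian motion, and in particular is independent of $U$. The drift $v_t$, $t<1$, is a function of $(U,B_t)$ and a square-integrable martingale, with $dv_t=\nabla v_t\,dW_t$ for $t>0$. Moreover,
\begin{equation}\label{eq:follmer}
\II(U;B_t)=\frac12\int_0^t\|v_z\|^2dz\quad(t\le1),\qquad \EE[v_t|B_t]=0 .
\end{equation}
The last identity holds because $\EE[X|B_t]=B_t$.

\emph{(F2) Fathi's inequality} \cite[Thm.~1.1]{Fathi}. Let $\xi,\xi'$ be centered vectors in $\Reals^n$ with finite second moments and differential entropies $h,h'$ in nats. For every $\tau>0$ they can be coupled so that $\EE[\xi\cdot\xi']\ge\tau\,(h+h'-n\ln(2\pi\tau))$. This is the cited transport inequality applied to $\xi/\sqrt\tau$ and $\xi'/\sqrt\tau$, with the squares expanded.

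\emph{(F3) Gaussian channels.} Let $U$ refine $T$, let $m=\EE[X|U]$, and let $O_t$ be $tm$ plus an independent Brownian motion. Define
\begin{equation}\label{eq:mu}
\hat m_t=\EE[m|T,O_t],\qquad \mu(t)=\|m-\hat m_t\|^2 .
\end{equation}
The pair $(T,O_t)$ is sufficient for $U$ given $T$ and the path of $O$ up to time $t$. The function $\mu$ is nonincreasing, and $\II(U;O_t|T)=\frac12\int_0^t\mu(z)\,dz$ \cite{GSV}. The innovation $V_t=O_t-\int_0^t\hat m_z\,dz$ is a Brownian motion in the filtration generated by $T$ and $O$.

\emph{(F4) Entropy contraction} \cite{BGL}. If $G,G'$ are standard Gaussian and $G'$ is independent of $(U,G)$, then $\II(U;aG+\sqrt{1-a^2}\,G')\le a^2\,\II(U;G)$ for $0\le a\le1$.

\subsection{A representation lemma}
Fix $s\in(0,1)$, put $c^2=1-s^2$, and let $U$ be a description with $m=\EE[X|U]$. In the setting of (F1), define
\[
w_t=1-c^2t,\qquad H_t=w_tv_t+c^2B_t .
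\]
Change time by $u=s^2t/w_t$, an increasing bijection of $[0,1]$ with inverse $t(u)$. Put
\[
N_u=H_{t(u)}-m,\qquad \bar N=\int_0^1N_u\,du,\qquad \widetilde W_u=s\int_0^{t(u)}\frac{dW_t}{w_t}.
\]
We attach the following parameters to $U$:
\begin{gather*}
\rho(U)=\II(X;U)-\ln\tfrac1s,\qquad \bar\II(U)=\int_0^1\II(U;B_{t(u)})\,du,\\
\delta(U)=\int_0^1\|N_u\|^2du,\qquad \eps(U)=\int_0^1\|N_u-\bar N\|^2du,\qquad \theta(U)=\ip{\bar N}{\widetilde W_1}.
\end{gather*}
Here $\rho$ is the excess rate, $\delta$ measures the departure from an ideal cell, and $\theta$ is the gain. Note that $\|\bar N\|^2=\delta-\eps$.

\begin{lem}[Representation]\label{lem:rep}
In the filtration $\mathcal F_{t(u)}$, the process $\widetilde W$ is a Brownian motion and $N$ is a martingale with $N_0=0$. For a constant $\kappa_s$ depending only on $s$,
\begin{gather}
X=m+s\widetilde W_1+\bar N,\label{eq:rep}\\
\|m\|^2=c^2+2s^2\rho-\delta,\label{eq:mean}\\
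\eps=2s\theta+2s^2\rho=\kappa_s+2s^2(\rho-2\bar\II),\label{eq:eps}\\
\int_0^1\|H_t-m\|^2dt\le\delta,\qquad \int_0^1\frac{\|H_t-m\|^2}{w_t}\,dt\le\frac{4\delta}{\sqrt s}.\label{eq:H}
\end{gather}
If $\rho(T)=0$ and $U$ refines $T$, then
\begin{equation}\label{eq:cost}
\theta(T)\ge0,\qquad \theta(U)\ge\theta(T)-2s\rho(U).
\end{equation}
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:rep}.\end{IEEEproof}

\subsection{The refinement lemma}
\begin{lem}[Refinement]\label{lem:refine}
Every description $T$ with $\rho(T)=0$ has a refinement $U$ such that
\[
\eps(U)+s^2\rho(U)\le2s\,\theta(T),\qquad \delta(U)\le10\,\eps(U).
\]
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:refine}.\end{IEEEproof}

\subsection{The cross-coupling lemma}
Let $U_i$ be a description of $X_i$, with $m_i,\rho_i,\delta_i,\theta_i$ computed at $s=s_i$. Write $j=3-i$ and $\bar s=\sqrt{s_1s_2}$.

Fix any coupling of $U_1$ and $U_2$. Given $(U_1,U_2)$, draw paths $B^1,B^2$ independently, each $B^i$ from its conditional law given $U_i$ in (F1). We measure the dependence of the two descriptions by
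\begin{equation}\label{eq:leak}
\ell_i=2s_j^2\,\II(U_i;B^j_1)+2c_j^2\int_0^1\II(U_i;B^j_t)\,dt\ \le\ 2\,\II(U_1;U_2).
\end{equation}

\begin{lem}[Cross-coupling]\label{lem:cross}
Suppose that $\rho_1,\rho_2\ge0$ and $\bar s\le1/8$. The given coupling of $U_1,U_2$ extends to a coupling of $(X_1,U_1)$ and $(X_2,U_2)$ with
\[
\ip{X_1}{X_2}\ge K+(1-\bar s^2)\ip{m_1}{m_2}+\sum_{i=1}^2\Big[c_j^2\theta_i-2\bar s\,\frac{\delta_i}{s_i}-6s_i\ell_i-\sqrt{3\delta_i\ell_i}\Big].
\]
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:cross}.\end{IEEEproof}

\subsection{The alignment lemma}
The original signatures must stay independent, but their refinements need not. The next lemma uses this freedom.

\begin{lem}[Alignment]\label{lem:align}
Let $U_1$ refine $T_1$, and define $\mu(\cdot)$ from this pair by \eqref{eq:mu}. Fix $t>0$ and write $\mu=\mu(t)$. Suppose that $\mu>0$, $\mu(t/2)\le2\mu$ and $\delta_1\le\mu$. For each $0<\beta\le\sqrt t/2$ there is a coupling of $U_1,U_2$ in which $U_2$ is independent of $T_1$ and
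\begin{gather*}
\ip{m_1}{m_2}\ge\beta\mu\Big[c_2^2-(4+8\beta t^{-2/3})\sqrt{\delta_2/(t^{2/3}\mu)}\Big],\\
\ell_1\le2\beta^2\mu,\qquad \ell_2\le2s_1^2\beta^2\mu+\beta\mu\min\{2\beta,\,40\beta^{-1/2}\}.
\end{gather*}
\end{lem}
\begin{IEEEproof}Appendix~\ref{app:align}.\end{IEEEproof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:coupling}}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, direct part]
Fix a small $\zeta>0$. Draw independent codebooks $\mathcal C_i$, each of $\lfloor2^{nR_i}\rfloor-1$ independent uniform unit vectors. For a unit vector $\mathbf z$ and fixed $0<a<1$, the cap $\{\bp:\bp\cdot\mathbf z\ge a\}$ has measure $(1-a^2)^{n/2+o(n)}$. Hence, uniformly in $\mathbf z$,
\begin{equation}\label{eq:max}
\max_{\bp\in\mathcal C_i}\bp\cdot\mathbf z\to c_i\quad\text{in probability.}
\end{equation}

The first encoder forms $\hat\bx=\bx/|\bx|$ and finds the $\bp\in\mathcal C_1$ maximizing $\hat\bx\cdot\bp$. Let $\bx^\perp=\hat\bx-(\hat\bx\cdot\bp)\bp$. The signature is the index of $\bp$ if
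\begin{equation}\label{eq:checks}
\big||\bx|/\sqrt n-\sigma_X\big|\le\zeta,\qquad \hat\bx\cdot\bp\ge c_1-\zeta,\qquad \max_{\bq'\in\mathcal C_2}\bx^\perp\cdot\bq'\le s_1c_2+\zeta .
\end{equation}
Otherwise it is an erasure symbol. The second encoder acts symmetrically and selects $\bq\in\mathcal C_2$. The decoder answers $\NO$ exactly when neither signature is erased and $|\bp\cdot\bq|\le\zeta$.

We first check admissibility. If the answer is $\NO$, then $\hat\by\cdot\bp\le|\bp\cdot\bq|+\by^\perp\cdot\bp\le s_2c_1+2\zeta$, and symmetrically for $\hat\bx\cdot\bq$. Thus
\[
(\hat\bx-\hat\by)\cdot\bp\ge c_1(1-s_2)-3\zeta,\qquad(\hat\by-\hat\bx)\cdot\bq\ge c_2(1-s_1)-3\zeta .
\]
Every $\mathbf z$ satisfies $(\mathbf z\cdot\bp)^2+(\mathbf z\cdot\bq)^2\le(1+\zeta)|\mathbf z|^2$, so \eqref{eq:K} gives $|\hat\bx-\hat\by|^2\ge2(1-K)-O(\zeta)$. Since
\[
|\bx-\by|^2=(|\bx|-|\by|)^2+|\bx||\by|\,|\hat\bx-\hat\by|^2,
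\]
we get $d(\bx,\by)\ge D_*-O(\zeta)$. For any $D<D_*$ and small $\zeta$, the system is therefore $D$-admissible for every choice of codebooks.

It remains to bound the probability of $\MAYBE$, averaged over the codebooks. The first two conditions in \eqref{eq:checks} hold with probability tending to one, by the law of large numbers and \eqref{eq:max}. So does the third, because $\bx^\perp$ is independent of $\mathcal C_2$ and its length tends to $s_1$.

Given $\bx$ and $\by$, the component of $\bp$ orthogonal to $\bx$ and the component of $\bq$ orthogonal to $\by$ have independent uniform directions. Hence $\bp\cdot\bq=(\hat\bx\cdot\bp)(\hat\by\cdot\bq)(\hat\bx\cdot\hat\by)+o(1)$ in probability. Finally $\hat\bx\cdot\hat\by\to0$ by the law of large numbers. The average probability of $\MAYBE$ thus vanishes, and good deterministic codebooks exist.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:coupling}]
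Condition (H2) says that $\bar s\le(\gamma/2)^{C/2}$. For $C$ large, either hypothesis therefore gives
\begin{equation}\label{eq:small}
\bar s\le\gamma^4/4000 .
\end{equation}
We may assume that $\rho(T_i)=0$. Indeed, append to $T_i$ an observation of $X_i$ in independent Gaussian noise. The information grows continuously to infinity with the signal-to-noise ratio, and independence of the enlarged descriptions implies that of the original ones.

Put $\Theta=\theta(T_1)+\theta(T_2)+\zeta>0$. Let $U_i$ be the refinement of $T_i$ from Lemma~\ref{lem:refine}. By that lemma and \eqref{eq:eps},
\begin{equation}\label{eq:U}
\delta(U_i)\le20s_i\theta(T_i),\qquad
\theta(U_i)=\frac{\eps(U_i)}{2s_i}-s_i\rho(U_i)\ge\frac{3\,\delta(U_i)}{20s_i}-2\theta(T_i).
\end{equation}
Define $O^i$ and $\mu_i$ from $(T_i,U_i)$ as in (F3), and let
\[
t_i=\Big(\frac{\gamma^2}{76s_i}\Big)^2,\qquad M_i=\sup_{0<t\le t_i}(t/t_i)^{2/3}\mu_i(t).
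\]

\emph{Case 1: $M_i\le480\gamma^{-3}s_i\Theta$ for both $i$.} We use the coarser descriptions $U_i'=(T_i,O^i_{t_i})$. By (F3),
\[
0\le\rho(U_i')\le\frac12\int_0^{t_i}\mu_i(t)\,dt\le\frac32M_it_i .
\]
Thus $2s_i\rho(U_i')\le\gamma\Theta/4$, and \eqref{eq:cost} gives $\theta(U_i')\ge\theta(T_i)-\gamma\Theta/4$.

Passing from $U_i$ to $U_i'$ lowers the squared norm of the conditional mean by $\mu_i(t_i)\le M_i$, and does not increase $\rho$. By \eqref{eq:mean}, $\delta(U_i')\le\delta(U_i)+M_i$.

Apply Lemma~\ref{lem:cross} with $U_1',U_2'$ independent. The means are then orthogonal and $\ell_1=\ell_2=0$. Using \eqref{eq:small} and \eqref{eq:U},
\[
\ip{X_1}{X_2}\ge K+\gamma(\Theta-\zeta)-\frac{\gamma\Theta}2-2\bar s\,(20+960\gamma^{-3})\Theta\ge K-\zeta .
\]

\emph{Case 2: otherwise.} By symmetry, suppose that $M_1>480\gamma^{-3}s_1\Theta$. Choose $t\le t_1$ such that $\mu=\mu_1(t)$ satisfies
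\[
(t/t_1)^{2/3}\mu>\max\{0.8M_1,\ 480\gamma^{-3}s_1\Theta\}.
\]
Then $\mu_1(t/2)\le2^{2/3}\mu/0.8\le2\mu$, and $\mu\ge\delta(U_1)$ by \eqref{eq:U}. From the value of $t_1$ we also get
\begin{equation}\label{eq:scale}
\sqrt t\,\mu\ge6\Theta/\gamma,\qquad t^{2/3}\mu\ge s_1^{-1/3}\Theta .
\end{equation}
Put $\beta_0=3\Theta/(\gamma\mu)$. By \eqref{eq:scale},
\begin{equation}\label{eq:beta}
\beta_0\le\sqrt t/2,\qquad \beta_0t^{-2/3}\le3s_1^{1/3}/\gamma .
\end{equation}

For $\beta\in[\beta_0,\sqrt t/2]$ to be chosen, couple $U_1,U_2$ by Lemma~\ref{lem:align}. This keeps $T_1,T_2$ independent. Then apply Lemma~\ref{lem:cross}. We have
\[
\sqrt{3\delta_i\ell_i}\le\frac{\gamma\delta_i}{8s_i}+\frac{6s_i\ell_i}\gamma,\qquad 2\bar s+\frac\gamma8\le\frac{3\gamma}{20},
\]
so the lower bound on $\theta(U_i)$ in \eqref{eq:U} absorbs all multiples of $\delta_i/s_i$. This leaves
\begin{equation}\label{eq:case2}
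\ip{X_1}{X_2}-K\ge(1-\bar s^2)\ip{m_1}{m_2}-2\Theta-\frac{12}\gamma(s_1\ell_1+s_2\ell_2).
\end{equation}

We compare each term with $\beta\mu$. Since $\beta\ge\beta_0$, we have $2\Theta\le\frac23\gamma\beta\mu$. Since $2s_1\beta\le s_1\sqrt{t_1}=\gamma^2/76$, we have $12s_1\ell_1/\gamma\le\frac16\gamma\beta\mu$ and $2s_2s_1^2\beta\le\bar s^2$. By \eqref{eq:U} and \eqref{eq:scale}, $\delta_2/(t^{2/3}\mu)\le20s_2s_1^{1/3}$. The right side of \eqref{eq:case2} is therefore at least $\beta\mu(\gamma/6-\eta)$, where
\[
\eta=\bar s^2+(4+8\beta t^{-2/3})\sqrt{20s_2s_1^{1/3}}+\frac{12}\gamma\Big(\bar s^2+s_2\min\{2\beta,40\beta^{-1/2}\}\Big).
\]
It suffices to choose $\beta$ so that $\eta\le\gamma/6$.

Under (H1), take $\beta=\beta_0$. Here $s_i\le2^{-12}$ and $\gamma\ge1-2^{-24}$. By \eqref{eq:beta}, $\beta t^{-2/3}\le0.19$. The square root is at most $0.0175$, and the minimum is below $15$ for every $\beta$. Hence $\eta<0.097+0.045<\gamma/6$.

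Under (H2), put $\lambda=10^{-4}\gamma^2$, and note that $s_2s_1^{1/3}\le\bar s^{2/3}$.
\begin{itemize}
\item If $t\ge4\lambda^{-4}$, take $\beta=\sqrt t/2$. Then $40\beta^{-1/2}\le40\lambda$.
\item If $t<4\lambda^{-4}$, take $\beta=\beta_0$. Then \eqref{eq:beta} gives $2s_2\beta\le16\gamma^{-1}\lambda^{-3}\bar s^{2/3}$.
\end{itemize}
In both cases $\beta t^{-2/3}\le3/\gamma$, so $\eta\le0.048\gamma+10^{15}\gamma^{-8}\bar s^{1/3}$. Since $\bar s\le(\gamma/2)^{C/2}$, this is at most $\gamma/6$ for a large enough absolute constant $C$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, converse part]
Take a $D$-admissible system. Apply Theorem~\ref{thm:coupling} to $X_1=\bX/\sigma_X$, $X_2=\bY/\sigma_Y$ and their signatures. Under the coupling, each signature is still almost surely the prescribed function of its sequence. The signatures are independent, so $\Pr\{\NO\}$ has its original value. On the event $\NO$, admissibility forces the distance to exceed $D$. Hence
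\[
D\Pr\{\NO\}\le\|\sigma_XX_1-\sigma_YX_2\|^2\le D_*+2\sigma_X\sigma_Y\zeta .
\]
Letting $\zeta\to0$ completes the proof.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:end}
We have determined, at high rates, the exact limit of Gaussian similarity identification when both sequences are compressed. Three questions remain.
\begin{itemize}
\item \emph{Low rates.} We conjecture that $D_\ID$ is the upper concave envelope of $D_*$. At equal rates, this would make the formula exact down to about $2.2$ bits, with time sharing below that. Our converse compares cells with isotropic Gaussians, so it is not tight for schemes that discard coordinates.
\item \emph{A strong converse.} Above $D_*$ we show that the probability of $\MAYBE$ stays bounded away from zero. We do not show that it tends to one, as it does in the one-sided problem of \cite{IW}.
\item \emph{Finite alphabets.} The reduction to a coupling with independent signatures holds for any source and distortion measure. Our construction of the coupling is specific to the Gaussian case.
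\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:rep}}\label{app:rep}
The time change satisfies
\begin{equation}\label{eq:time}
du=\frac{s^2dt}{w_t^2},\qquad u(1-u)=\frac{s^2t(1-t)}{w_t^2},\qquad w_t=\frac{s^2}{s^2+c^2u},\qquad u\le t .
\end{equation}
The first identity shows that $\widetilde W$ is a Brownian motion. Since $dH_t=w_t\,dv_t+c^2dW_t$ and $H_0=m$, the process $N$ is a martingale starting at zero. Integrating
\[
d(B_t/w_t)=dW_t/w_t+H_t\,dt/w_t^2
\]
and multiplying by $w_1=s^2$ gives \eqref{eq:rep}.

By \eqref{eq:follmer}, $\ip{v_t}{B_t}=0$, and so
\begin{equation}\label{eq:Hnorm}
\|H_t\|^2=w_t^2\|v_t\|^2+c^4t .
\end{equation}
Integrate against $du$ and use $s^2\int_0^1c^4t\,w_t^{-2}dt=c^2+2s^2\ln s$. The result is $\|m\|^2+\delta=c^2+2s^2\rho$, which is \eqref{eq:mean}. Taking squared norms in \eqref{eq:rep} gives $1=\|m\|^2+s^2+2s\theta+\delta-\eps$, and hence the first equality in \eqref{eq:eps}.

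The martingale property gives $\|\bar N\|^2=2\int_0^1(1-u)\|N_u\|^2du$. Therefore
\begin{equation}\label{eq:eps2}
\eps=\int_0^1(2u-1)\|N_u\|^2du=\int_0^1u(1-u)\,d\|N_u\|^2 .
\end{equation}
Since $\int_0^1(2u-1)\,du=0$, we may replace $\|N_u\|^2$ by $\|H_{t(u)}\|^2$ in the first integral. By \eqref{eq:Hnorm} and \eqref{eq:follmer}, $\eps$ then equals a constant plus
\[
2s^2\int_0^1(2u-1)\,d\,\II(U;B_{t(u)})=2s^2\big(\II(X;U)-2\bar\II\big).
\]
This is the second equality in \eqref{eq:eps}.

The function $\|N_u\|^2$ is nondecreasing and $u\le t$, which gives the first bound in \eqref{eq:H}. The second integral in \eqref{eq:H} equals $\int_0^1\|N_u\|^2(s^2+c^2u)^{-1}du$. By Chebyshev's integral inequality, this is at most $\delta\int_0^1(s^2+c^2u)^{-1}du$. Now use $s^2+c^2u\ge\max\{s^2,u\}\ge s^{1/2}u^{3/4}$.

Finally, $\rho(T)=0$ gives $\theta(T)=\eps(T)/(2s)\ge0$. By \eqref{eq:eps}, $\theta+2s\bar\II$ is the same for all descriptions. Since $\II(U;B_t|T)\le\II(U;X|T)=\rho(U)$, we obtain \eqref{eq:cost}. \hfill$\blacksquare$

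\section{Proof of Lemma~\ref{lem:refine}}\label{app:refine}
Let $\Phi=4\bar\II-3\rho$. Say that $U'$ \emph{improves} $U$ if it refines $U$ and $\Phi(U')\ge\Phi(U)$. This relation is reflexive and transitive. If $U$ improves $T$, then $\bar\II(U)-\bar\II(T)\ge\frac34\rho(U)$, so \eqref{eq:eps} gives
\begin{equation}\label{eq:improve}
\eps(U)+s^2\rho(U)\le\eps(T)=2s\theta(T).
\end{equation}
In particular, $\rho$ is bounded over all improvements of $T$.

Put $U^{(1)}=T$. Choose an improvement $U^{(k+1)}$ of $U^{(k)}$ whose $\rho$ is within $1/k$ of the supremum over such improvements. Let $U=(U^{(1)},U^{(2)},\dots)$. Mutual information is continuous along increasing $\sigma$-fields, so $\Phi(U^{(k)})\to\Phi(U)$. Thus $U$ improves every $U^{(k)}$ and satisfies \eqref{eq:improve}. Any improvement of $U$ also improves every $U^{(k)}$, so it cannot have larger $\rho$ than $U$.

It follows that every binary $Q$ generated from $(X,U)$ satisfies
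\[
4\int_0^1\II(Q;B_{t(u)}|U)\,du\le3\,\II(Q;X|U),
\]
since otherwise $(U,Q)$ would be an improvement with larger $\rho$.

Let $\varphi(X,U)$ be bounded and real, with $\EE[\varphi|U]=0$. Take $\Pr\{Q=1|X,U\}=(1+z\varphi)/2$ and compare the terms of order $z^2$ as $z\to0$. This gives $4\int_0^1\EE\big[\EE[\varphi|U,B_{t(u)}]^2\big]du\le3\EE\varphi^2$. Extend by density and sum over coordinates. Every square-integrable vector $f(X,U)$ with $\EE[f|U]=0$ then satisfies
\begin{equation}\label{eq:gap}
\|f\|^2\le4\int_0^1\big\|f-\EE[f|U,B_{t(u)}]\big\|^2du .
\end{equation}

We apply this to $f=\EE[\bar N|X,U]$. Given $(X,U)$, the vector $B_t$ is Gaussian with covariance $t(1-t)I$. Also, $H_t$ is a function of $(U,B_t)$ with $dH_t=\nabla H_t\,dW_t$. The Poincar\'e inequality and the It\^o isometry give, for almost every $t$,
\[
\big\|H_t-\EE[H_t|X,U]\big\|^2\le\frac{t(1-t)}n\,\EE|\nabla H_t|_{\rm HS}^2=t(1-t)\frac d{dt}\|H_t\|^2,
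\]
where $|\cdot|_{\rm HS}$ is the Hilbert--Schmidt norm. Integrate against $du$. By Jensen's inequality, \eqref{eq:time} and \eqref{eq:eps2}, we get $\|\bar N-f\|^2\le\eps$. Hence
\[
\int_0^1\|N_u-f\|^2du=\eps+\|\bar N-f\|^2\le2\eps .
\]
Since $N_u$ is a function of $(U,B_{t(u)})$, inequality \eqref{eq:gap} yields $\|f\|^2\le8\eps$. Thus
\[
\delta=\eps+\|\bar N-f\|^2+\|f\|^2\le10\eps .
\]
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}
\emph{Construction.} We construct $X_1$; the construction of $X_2$ is symmetric. Below, $B=B^2$, and $v,w,H$ are the objects of $U_2$ at $s=s_2$. Put $L_t=H_t-m_2$.

The variable $U_1$ is also a description of the endpoint $B_1$. Apply (F1) to this description. Let $\mathcal A_t$ be generated by $U_1$ and $(B_z)_{z\le t}$. The drift is $e_t=\EE[v_t|\mathcal A_t]$, and $Z_t=B_t-\int_0^te_z\,dz$ is a Brownian motion independent of $U_1$. By \eqref{eq:follmer}, integration by parts in \eqref{eq:leak}, and the definition of $H$,
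\begin{equation}\label{eq:e}
\ip{e_t}{B_t}=0,\qquad \ell_1=\int_0^1w_t\|e_t\|^2dt,\qquad \EE[m_2|\mathcal A_t]=w_te_t+c_2^2B_t-\EE[L_t|\mathcal A_t].
\end{equation}

In Lemma~\ref{lem:rep} for $U_1$, take the conditional law of $(X,N)$ given $(U_1,\widetilde W)$. Draw $(X_1,N)$ from this law with $Z$ in place of $\widetilde W$, using fresh randomness. Then $(X_1,U_1)$ has its prescribed law. With $\bar e=\int_0^1e_t\,dt$,
\[
X_1=m_1+s_1(B_1-\bar e)+\bar N .
\]
Consequently
\begin{equation}\label{eq:condmean}
\EE[X_1|U_1,U_2]=m_1+s_1m_2+r_1,\qquad r_1=\EE[\bar N-s_1\bar e\,|\,U_1,U_2].
\end{equation}

\emph{The remainder.} We have $\EE[\bar N|U_1]=0$ and $\EE[\bar e|U_1]=e_0=\EE[m_2|U_1]$. Also $\|\bar e\|^2=2\int_0^1(1-t)\|e_t\|^2dt\le2\ell_1$. Thus
\begin{equation}\label{eq:r1}
\ip{r_1}{m_1}=-s_1\ip{m_1}{m_2},\qquad \|r_1\|\le\sqrt{\delta_1}+s_1\sqrt{2\ell_1}.
\end{equation}

Next we bound $\ip{r_1}{m_2}=\ip{\bar N}{m_2}-s_1\ip{\bar e}{m_2}$. By \eqref{eq:e}, Cauchy--Schwarz and \eqref{eq:H},
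\begin{equation}\label{eq:r2}
\ip{\bar e}{m_2}=\ell_1-\int_0^1\ip{e_t}{L_t}dt\le\ell_1+2s_2^{-1/4}\sqrt{\ell_1\delta_2}\le5\ell_1+\frac{\delta_2}{4\sqrt{s_2}} .
\end{equation}

Let $\hat N_u=\EE[N_u|U_1,Z]$, so that $\ip{N_u}{m_2}=\ip{\hat N_u}{m_2}$. The increments of $\widetilde W$ after time $u$ are independent of $\mathcal F_{t(u)}$. Hence $\hat N_u$ depends only on $U_1$ and $Z$ up to time $u$, and is $\mathcal A_u$-measurable. For the same reason, $\int_0^1\ip{\hat N_u}{Z_u}du=\theta_1$. By \eqref{eq:e},
\[
\ip{\hat N_u}{m_2}=c_2^2\ip{\hat N_u}{Z_u}+\ip{\hat N_u}{P_u}-\ip{\hat N_u}{L_u},\qquad P_u=w_ue_u+c_2^2\int_0^ue_t\,dt .
\]
Since $e$ is a martingale, $\|P_u\|^2=w_u^2\|e_u\|^2+2c_2^2\int_0^uw_t\|e_t\|^2dt$, so $\int_0^1\|P_u\|^2du\le3\ell_1$. Together with \eqref{eq:H}, this gives
\begin{equation}\label{eq:r3}
\ip{\bar N}{m_2}\ge c_2^2\theta_1-\sqrt{3\delta_1\ell_1}-\sqrt{\delta_1\delta_2}.
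\end{equation}

\emph{Recoupling.} Given $U_1$, the vector $X_1$ depends on $U_2$ only through $B$. Given $U_2$, the path $B$ is independent of $U_1$. Therefore
\[
\II(X_1;U_1,U_2)\le\II(X_1;U_1)+\II(B;U_2)=\ln\frac1{s_1s_2}+\rho_1+\rho_2,
\]
and the same bound holds for $X_2$.

Conditionally on $(U_1,U_2)$, couple the centered versions of $X_1$ and $X_2$ optimally, and apply (F2) with $\tau=s_1^2s_2^2$. This preserves the law of each triple $(X_i,U_1,U_2)$. After averaging, the centered parts contribute at least $s_1^2s_2^2(1-2\rho_1-2\rho_2)$ to $\ip{X_1}{X_2}$.

By \eqref{eq:condmean} and \eqref{eq:r1}, the conditional means contribute
\[
(1-\bar s^2)\ip{m_1}{m_2}+\sum_i\big[s_j\|m_i\|^2+\ip{r_i}{m_j}\big]+\ip{r_1}{r_2}.
\]
Substitute \eqref{eq:mean}. The total coefficient of $\rho_i$ is $2s_i^2(s_j-s_j^2)\ge0$, so these terms can be dropped. By \eqref{eq:r2} and \eqref{eq:r3},
\begin{align*}
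\ip{X_1}{X_2}\ge{}&K+(1-\bar s^2)\ip{m_1}{m_2}-2\sqrt{\delta_1\delta_2}-\|r_1\|\|r_2\|\\
&+\sum_i\Big[c_j^2\theta_i-\sqrt{3\delta_i\ell_i}-5s_i\ell_i-\Big(\bar s^2+\frac{\bar s}4\Big)\frac{\delta_i}{s_i}\Big].
\end{align*}
The AM--GM inequality and \eqref{eq:r1} give
\[
\sqrt{\delta_1\delta_2}\le\frac{\bar s}2\sum_i\frac{\delta_i}{s_i},\qquad
\|r_1\|\|r_2\|\le\sqrt{\delta_1\delta_2}+\sum_i\Big[\bar s^2\frac{\delta_i}{s_i}+\Big(\frac12+\bar s\Big)s_i\ell_i\Big].
\]
For $\bar s\le1/8$, the total coefficient of $\delta_i/s_i$ in the loss is $\frac74\bar s+2\bar s^2\le2\bar s$, and that of $s_i\ell_i$ is at most $6$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:align}}\label{app:align}
\emph{Construction.} Use (F3) for $(T_1,U_1)$, and let $\mathcal G_z$ be generated by $T_1$ and $O$ up to time $z$. The vector $G=(V_t-V_{t/2})/\sqrt{t/2}$ is standard Gaussian and independent of $\mathcal G_{t/2}$.

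Put $a=\beta/\sqrt{t/2}$, so that $a^2\le1/2$. Let $Y=aG+\sqrt{1-a^2}\,G'$, with $G'$ a fresh standard Gaussian vector. Draw $U_2$ from its conditional law given $X_2=Y$. Then $U_2$ has its prescribed law and is independent of $\mathcal G_{t/2}$, hence of $T_1$.

\emph{The inner product.} Let $\Delta=m_1-\hat m_{t/2}$, so that $\|\Delta\|^2\le2\mu$. Since $m_2$ is centered and independent of $\mathcal G_{t/2}$, and depends on $\Delta$ only through $G$,
\[
\ip{m_1}{m_2}=\ip{\Delta}{\EE[m_2|G]}.
\]
Expand $\EE[m_2|Y]=\Sigma Y+\sum_{k\ge2}h_k(Y)$, where $\Sigma$ is a matrix and $h_k$ is the Hermite component of degree $k$. Then $\EE[m_2|G]=a\Sigma G+\sum_{k\ge2}a^kh_k(G)$.

To bound these components, consider the processes $B,H$ of $U_2$ in Lemma~\ref{lem:rep}. By \eqref{eq:follmer}, $\EE[H_{1/2}|B_{1/2}]=c_2^2B_{1/2}$. By \eqref{eq:H} and monotonicity, $\|H_{1/2}-m_2\|^2\le2\delta_2$. Therefore
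\[
\frac{|\Sigma-c_2^2I|_{\rm HS}^2}{2n}+\sum_{k\ge2}2^{-k}\|h_k\|^2=\big\|\EE[m_2|B_{1/2}]-c_2^2B_{1/2}\big\|^2\le2\delta_2 .
\]
As $a^2\le1/2$, it follows that
\begin{equation}\label{eq:hermite}
\tfrac1n|\Sigma-c_2^2I|^2_{\rm HS}\le4\delta_2,\qquad \sum_{k\ge2}a^{2k}\|h_k\|^2\le8a^4\delta_2 .
\end{equation}

Let $\Gamma_z$ be the covariance matrix of $m_1-\hat m_z$, and let $\bar\Gamma$ be its average over $t/2\le z\le t$. The increment $dV_z$ is $(m_1-\hat m_z)\,dz$ plus fresh noise, so $\EE[\Delta G^{\sf T}]=\sqrt{t/2}\,\bar\Gamma$. The covariance of $m_1$ is at most $I$, and comparison with the best linear estimator gives $\Gamma_z\preceq I/(1+z)$. Hence
\[
\mu\le\tfrac1n\operatorname{tr}\bar\Gamma\le2\mu,\qquad \tfrac1n|\bar\Gamma|^2_{\rm HS}\le\frac{4\mu}{2+t}.
\]
Combining this with \eqref{eq:hermite} and Cauchy--Schwarz,
\[
\ip{m_1}{m_2}\ge\beta c_2^2\mu-4\beta\sqrt{\frac{\mu\delta_2}{2+t}}-4a^2\sqrt{\mu\delta_2}.
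\]
The first claim follows, because $a^2=2\beta^2/t$ and $2+t\ge t^{2/3}$.

\emph{The dependence.} By (F4), the independence of $G$ and $\mathcal G_{t/2}$, and (F3),
\begin{equation}\label{eq:info}
\II(U_1;U_2)\le a^2\,\II(U_1;G)\le a^2\,\II(U_1;\mathcal G_t|\mathcal G_{t/2})=\frac{a^2}2\int_{t/2}^t\mu(z)\,dz\le\beta^2\mu .
\end{equation}
By \eqref{eq:leak}, this proves the bound on $\ell_1$.

For $\ell_2$, draw $U_1^*$ from the law of $U_1$ given $\mathcal G_{t/2}$, using fresh randomness. It is independent of $U_2$, and its conditional mean $m_1^*$ satisfies $\|m_1-m_1^*\|^2=2\mu(t/2)\le4\mu$.

Generate $X$ from $U_1$ and $X^*$ from $U_1^*$ by \eqref{eq:rep}, using the same fresh Brownian motion $\widetilde W$ for both. Then $(X,U_2)$ has the law of $(B^1_1,U_2)$, while $X^*$ is standard Gaussian and independent of $U_2$. Moreover,
\[
\|X-X^*\|\le2\sqrt\mu+2\sqrt{\delta_1}\le4\sqrt\mu .
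\]

For $0<z<1$, the vector $B^1_z$ is $zB^1_1$ plus independent Gaussian noise of variance $z(1-z)$. Its unconditional law is obtained by using $X^*$ in place of $X$, even when $U_2$ is given. Joint convexity of relative entropy therefore yields
\[
\II(U_2;B^1_z)\le\frac{z^2\|X-X^*\|^2}{2z(1-z)}\le\frac{8\mu}{1-z}.
\]
By \eqref{eq:info} the same quantity is at most $\beta^2\mu$. It is thus also at most $(\beta^2\mu)^{1/4}\big(8\mu/(1-z)\big)^{3/4}$. Integrating,
\[
2\int_0^1\II(U_2;B^1_z)\,dz\le\min\{2\beta^2\mu,\ 40\mu\sqrt\beta\}.
\]
Substituting this and \eqref{eq:info} into \eqref{eq:leak} gives the bound on $\ell_2$. \hfill$\blacksquare$

\end{document}
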